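\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}

\begin{document}
\title[Minimum volume with three and four cusps]{Minimum-volume hyperbolic 3-manifolds with three and four cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Most of what is known about the smallest hyperbolic 3-manifolds assumes orientability. Under that assumption the closed manifold of least volume was found by Gabai, Meyerhoff and Milley (\cite{gmm}, \cite{milley}). The manifolds of least volume with one, two and four cusps were found by Cao and Meyerhoff (\cite{cm}), Agol (\cite{agol}) and Yoshida (\cite{yo}); see \cite{zh} for work on three cusps. In this paper hyperbolic manifolds are connected, complete and of finite volume, but \emph{need not be orientable}. Let $v_3=1.01494\ldots$ and $v_8=3.66386\ldots$ be the volumes of the regular ideal tetrahedron and octahedron. The basic result in this generality is from \cite{ad1} and \cite{ad2}:

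\begin{theorem}(Adams) Let $N$ be a hyperbolic 3-manifold with $n\ge1$ cusps.
\begin{itemize}
\item $\Vol(N)\ge nv_3$.
\item This bound is attained for $n=1$ and $n=2$, and for no larger $n$.
\end{itemize}\qed
\label{thrm:adams}
\end{theorem}

This leaves the problem of finding the smallest manifold with $n\ge3$ cusps (see also \cite[Problem 3.60]{kirby}). To our knowledge no such case has been settled. The orientable results do not improve on Adams's bound when applied to double covers: for four cusps, Yoshida's theorem gives only $v_8<4v_3$.

We settle the first two cases. The answers are the following non-orientable manifolds. They are not new, since they can be built from four and six ideal tetrahedra respectively (compare \cite{as} and \cite{chw}).

To construct $N_3$, take a regular ideal octahedron with vertices $\pm e_1,\pm e_2,\pm e_3$. Index its faces by sign vectors $(\epsilon_1,\epsilon_2,\epsilon_3)$, and call a face even or odd according as $\epsilon_1\epsilon_2\epsilon_3$ is $1$ or $-1$. Glue each even face to $(\epsilon_1,-\epsilon_2,-\epsilon_3)$ and each odd face to $(-\epsilon_1,\epsilon_2,-\epsilon_3)$, preserving the subscripts of the vertices. Every edge has valence four, and each subscript gives one cusp.

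To construct $N_4$, take six regular ideal tetrahedra indexed by $\BZ/5\cup\{\infty\}$, each with vertices labelled $1,2,3,4$. For $k\in\BZ/5$ let $F_k$ be the matching which pairs $k$ with $\infty$ and every other $x$ with $2k-x$. For $k=1,\ldots,4$ glue the faces opposite the vertices labelled $k$ according to $F_k$, preserving labels. Any two of the matchings form a 6-cycle, so every edge has valence six and each label gives one cusp.

\begin{theorem}
If $N$ is a hyperbolic 3-manifold with three cusps then $\Vol(N)\ge v_8$, with equality if and only if $N$ is isometric to $N_3$.
\label{thrm:three}
\end{theorem}

\begin{theorem}
If $N$ is a hyperbolic 3-manifold with four cusps then $\Vol(N)\ge 6v_3=6.0896\ldots$, with equality if and only if $N$ is isometric to $N_4$.
\label{thrm:four}
\end{theorem}

For all remaining $n$ we improve the constant in Theorem \ref{thrm:adams}. We also remove the orientability hypothesis from the theorem of Cao and Meyerhoff, for manifolds with a torus cusp.

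\begin{theorem}
If $N$ is a hyperbolic 3-manifold with $n\ge5$ cusps then $\Vol(N)\ge\frac{\pi}{\sqrt3}\,nv_3>1.84\,n$.
\label{thrm:many}
\end{theorem}

\begin{theorem}
If $N$ is a non-orientable hyperbolic 3-manifold with a torus cusp then $\Vol(N)>2v_3$, and if $N$ has more than one cusp then $\Vol(N)\ge v_8$. Consequently the census manifolds m003 and m004 are the only hyperbolic 3-manifolds of least volume with a torus cusp.
\label{thrm:torus}
\end{theorem}

These last two theorems make progress on, but do not prove, the two conjectures which close \cite{agol}. One is that the least volume per cusp of an orientable manifold tends to $v_8$. The other amounts to saying that the bound $v_8$ in Theorem \ref{thrm:torus} always holds; only its one-cusped case now remains.

The one-cusped case of Theorem \ref{thrm:torus} uses the strategy of \cite{gmm} and \cite{milley}: a small manifold is a Dehn filling on one of a short list of parents, and the candidates are eliminated using volumes and fundamental groups. In section 2 we apply this strategy to orientation double covers. With more cusps we have no list of parents, and we work with the unknown manifold itself. In section 3 the fundamental group supplies lower bounds on cusp area, which prove Theorem \ref{thrm:many}. In section 4 these bounds reduce Theorem \ref{thrm:four} to an inequality for the Lobachevsky function. In section 5 an equivariant version of the argument of \cite{agol} completes Theorems \ref{thrm:three} and \ref{thrm:torus}.

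Only section 2 depends on computer calculations, namely those in \cite{chw}, \cite{ghmty} and \cite{mp}. Theorems \ref{thrm:three}, \ref{thrm:four} and \ref{thrm:many} do not use that section.

\section{Dehn filling and torus cusps}

We will repeatedly use B\"or\"oczky's horoball packing bound (\cite{bor}, \cite{mey}). If $N$ contains embedded horoball neighbourhoods of its cusps with disjoint interiors and total boundary area $a$, then
\begin{equation}
\Vol(N)\ge av_3/\sqrt3 .
\label{eq:bor}
\end{equation}
We also use the planar packing bound: if a flat torus or Klein bottle contains $k$ disjoint embedded open discs of diameter $d$, then its area is at least $kd^2\sqrt3/2$.

Our list of parents comes from \cite{ghmty}:

\begin{theorem}(Gabai, Haraway, Meyerhoff, Thurston, and Yarmola)
Let $M$ be an orientable cusped hyperbolic 3-manifold. Either each cusp of $M$ has an embedded horoball neighbourhood with boundary area greater than $5.24$, or $M$ is a (possibly empty) Dehn filling on the three-cusped manifold s776 or on one of the two-cusped manifolds s596, s647, s774, s780, s782, s785, v2124, v2355, v2533, v2644, v2731, v3108, v3127, v3211, v3376.
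\label{thrm:parents}
\end{theorem}

\begin{proposition}
If $N$ is non-orientable and its only cusp is a torus, then $\Vol(N)>2v_3$.
\label{prop:one}
\end{proposition}

\noindent\emph{Proof:} Let $M$ be the orientation double cover. Its covering involution $\tau$ exchanges its two cusps. Suppose that $\Vol(M)\le4v_3$.

Assume first that one cusp has a neighbourhood $C_1$ with area greater than $5.24$. Expand a neighbourhood $C_2$ of the other cusp until it touches itself or $C_1$. We claim that $\partial C_2$ then has two points of tangency. This is clear for a self-tangency. Otherwise let $\gamma$ be the geodesic joining the two cusps through a point of $C_1\cap C_2$. The pair $(\tau C_2,\tau C_1)$ is obtained from $(C_1,C_2)$ by moving one horosphere in and the other out by the same distance. So this pair also touches along $\gamma$, and hence $C_1$ touches $C_2$ along $\tau\gamma$. Moreover $\tau\gamma\ne\gamma$, or else $\tau$ would reverse $\gamma$ and have a fixed point. This proves the claim.

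Disjoint horoballs tangent to a horosphere touch it at points at least $1$ apart, so $\partial C_2$ has area at least $\sqrt3$. Since $5.24>3\sqrt3$, inequality (\ref{eq:bor}) gives $\Vol(M)>4v_3$, a contradiction.

Thus $M$ is a filling on one of the manifolds in Theorem \ref{thrm:parents}. The two-cusped ones all have volume greater than $4v_3$ (\cite{chw}), so $M$ is obtained by filling one cusp of s776. Martelli and Petronio show in \cite[section 1.2]{mp} that the only amphichiral hyperbolic manifold obtained in this way is the complement of the two-bridge link $3/10$. This link has linking number $\pm3$. So its boundary tori have the different images $\langle\mu_1,3\mu_2\rangle$ and $\langle3\mu_1,\mu_2\rangle$ in $H_1(M)=\BZ\mu_1\oplus\BZ\mu_2$.

On the other hand $H_3(N,\partial N;\BQ)=0$, so the boundary torus of $N$ is non-zero in $H_2(N;\BQ)$. As $\chi(N)=0$ we get $b_1(N)\ge2$. Therefore $\tau$ acts trivially on $H_1(M)$ and the two images coincide, a contradiction.\qed

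\section{Cusp area bounds}

Let $N=\BH^3/\Gamma$ have $n$ cusps. Choose a $\Gamma$-invariant family of horoballs, one at each parabolic fixed point; we allow them to overlap. If $B$ belongs to the $i$th cusp, let $a_i$ be the area of the quotient of $\partial B$ by its stabilizer. For distinct horoballs put $\lambda(B,B')=e^{d/2}$, where $d$ is the signed distance between them. Their interiors are disjoint exactly when $\lambda\ge1$.

In the upper half-space model with $B=\{t\ge1\}$, the horoball $B'$ has diameter $\lambda(B,B')^{-2}$, and the points equidistant from $B$ and $B'$ form a hemisphere of radius $\lambda(B,B')^{-1}$. If $B'$ and $B''$ are centred at $z'$ and $z''$ then
\begin{equation}
\lambda(B',B'')=|z'-z''|\,\lambda(B,B')\,\lambda(B,B'').
\label{eq:lambda}
\end{equation}

We first show that certain subgroups of $\Gamma$ are free products. For orientable manifolds, results of this kind go back to Jaco and Shalen (\cite{js}).

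\begin{lemma}
Let $K$ be the stabilizer of one of the horoballs.
\begin{enumerate}
\item If $n\ge4$ and $g\in\Gamma\setminus K$, then the natural map $K*\langle g\rangle\to\Gamma$ is injective.
\item If $n\ge5$ and $K'$ is the stabilizer of a horoball from a different cusp, then the natural map $K*K'\to\Gamma$ is injective.
\end{enumerate}
\label{lem:free}
\end{lemma}

\noindent\emph{Proof:} Let $G$ be the free product and $H$ its image. Put $r=3$ in the first case and $r=4$ in the second. All homology in this proof has $\BZ/2$ coefficients. The group $G$ has $r$ generators and $b_1(G)=r$.

If $\BH^3/H$ had finite volume it would have Euler characteristic zero and at least $n\ge r+1$ cusps. Then $b_1(H)=1+b_2(H)\ge r+1$, which is impossible. So $\BH^3/H$ has infinite volume. As $H$ is non-elementary, the boundary of a compact core cannot consist only of tori and Klein bottles, and hence $\chi(H)\le-1$.

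The group $K$, together with $K'$ in the second case, gives $r-2$ cusps of $\BH^3/H$. Their cross-sections are independent in $H_2(H)$, because there is at least one further end. Thus
\[
r\ge b_1(H)=1+b_2(H)-\chi(H)\ge1+(r-2)+1=r.
\]
It follows that $G\to H$ is an isomorphism on $H_1$ and onto on $H_2$. By Stallings's theorem (\cite{st}), its kernel lies in every term of the mod 2 lower central series of $G$. The groups $\BZ$, $\BZ^2$ and $\BZ\rtimes\BZ$ are residually finite 2-groups, and so are their free products (\cite{gru}). Hence the kernel is trivial.\qed

\smallskip
For orientable manifolds the first part of the next lemma is due to Agol (\cite[Lemma 3.1]{agol2}), whose proof uses the density theorem for Kleinian groups. He suggested that a version of the paradoxical decomposition of Culler and Shalen (\cite{cs}) should give a direct proof, and ours is of that kind.

\begin{lemma}
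Let $B\ne B'$ belong to the cusps $i$ and $j$, and let $\lambda=\lambda(B,B')$.
\begin{enumerate}
\item If $i=j$ and $n\ge4$ then $a_i\lambda^2\ge2\pi$.
\item If $i\ne j$ and $n\ge5$ then $(a_i+a_j)\lambda^2\ge2\pi$.
\end{enumerate}
\label{lem:area}
\end{lemma}

\noindent\emph{Proof:} Let $K$ and $K'$ be the stabilizers of $B=\{t\ge1\}$ and $B'$. Enlarge both horoballs by the distance $\log(1/s)$ to get $B_s=\{t\ge s\}$ and $B'_s$. The quotients $B_s/K$ and $B_s'/K'$ have volumes $a_i/2s^2$ and $a_j/2s^2$. The equidistant hemisphere bisects $B_s\cap B_s'$, so as $s\to0$
\begin{equation}
\Vol(B_s\cap B'_s)=2\int_s^{1/\lambda}\pi(\lambda^{-2}-t^2)\,\frac{dt}{t^3}\sim\frac{\pi}{\lambda^2s^2}.
\label{eq:lens}
\end{equation}

In the first case write $B'=gB$, and let $F$ be a measurable fundamental set for $K*\langle g\rangle$ in $\BH^3$. Let $U_+$ (resp.\ $U_-$) be the union of the sets $wF$ over the reduced words $w$ which begin with a positive (resp.\ negative) power of $g$. Then $gU_-$ is the complement of $U_+$, and the $K$-translates of $U_+\sqcup U_-$ are disjoint. Hence
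\begin{align*}
\Vol(B_s\cap B'_s)&\le\Vol(B_s\cap U_+)+\Vol(B'_s\cap gU_-)\\
&=\Vol(B_s\cap U_+)+\Vol(B_s\cap U_-)\le a_i/2s^2 .
\end{align*}

In the second case let $F$ be a measurable fundamental set for $K*K'$. Let $U$ be the union of the sets $wF$ over the reduced words which do not begin with a letter from $K$. The $K$-translates of $U$ are disjoint, as are the $K'$-translates of its complement. Hence
\[
\Vol(B_s\cap B'_s)\le\Vol(B_s\cap U)+\Vol(B'_s\setminus U)\le(a_i+a_j)/2s^2 .
\]
Comparison with (\ref{eq:lens}) finishes both cases.\qed

\smallskip
If $n\ge5$, choose the horoballs so that every $a_i$ equals $\pi$. By Lemma \ref{lem:area} their interiors are disjoint, and (\ref{eq:bor}) gives Theorem \ref{thrm:many}.\qed

\section{Confirming minimality for four cusps}

Throughout this section $N$ has four cusps and $\Vol(N)\le6v_3$. We will show that $N=N_4$.

Let $\lambda_{ij}$ be the least value of $\lambda(B,B')$ for distinct horoballs from the cusps $i$ and $j$, where possibly $i=j$. Multiplying $a_i$ by $e^x$ multiplies $\lambda_{ij}^4$ by $e^{-x}$ for each $j\ne i$. By solving three independent linear equations in these exponents we can make $\lambda_{12}=\lambda_{34}$, $\lambda_{13}=\lambda_{24}$ and $\lambda_{14}=\lambda_{23}$. After rescaling all the cusps together and renumbering, we have
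\[
\lambda_{12}=\lambda_{34}=1,\qquad\lambda_{13}=\lambda_{24}=b,\qquad\lambda_{14}=\lambda_{23}=c,\qquad1\le b\le c.
\]

\begin{lemma}
We have $b^2c^2<2$, and $\lambda_{ii}>bc$ for every $i$.
\label{lem:self}
\end{lemma}

\noindent\emph{Proof:} Let $B=\{t\ge1\}$ and $B'$ realize $\lambda_{ij}$, with $i\neq j$. By (\ref{eq:lambda}), the translates of $B'$ under the stabilizer of $B$ have centres at least $\lambda_{jj}/\lambda_{ij}^2$ apart. So $a_i\ge\frac{\sqrt3}{2}\lambda_{jj}^2/\lambda_{ij}^4$, and Lemma \ref{lem:area} gives $a_ia_j\lambda_{ij}^4\ge P$, where $P=\sqrt3\pi=5.441\ldots\ $. In particular $a_1a_2\ge P$ and $a_3a_4\ge P$.

Now consider the rescaled areas
\[
(a_1',a_2',a_3',a_4')=(e^xa_1,\ e^{-x}a_2,\ e^{-y}a_3,\ e^ya_4),
\]
where $|x-y|\le4\log b$ and $|x+y|\le4\log c$. These conditions say that horoballs from different cusps still have disjoint interiors. By Lemma \ref{lem:area} a cusp neighbourhood of area at most $2\pi$ is embedded, so (\ref{eq:bor}) gives
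\[
\sum_i\min(a_i',2\pi)\le6\sqrt3 .
\]
Since $a_3'a_4'\ge P$ and $2\pi>2\sqrt P$, the last two terms add up to at least $2\sqrt P$. The first two therefore add up to at most $6\sqrt3-2\sqrt P<5.73<2\pi$. Thus $a_1'+P/a_1'<5.73$, which forces $a_1'<4.53$. The same argument bounds every $a_i'$.

Each of $x$ and $y$ can take either of the values $\pm2\log bc$, so $b^2c^2a_i<4.53$ for all $i$. Hence $\lambda_{ii}^2\ge2\pi/a_i>b^2c^2$. Finally, one of $a_1$ and $a_2$ is at least $\sqrt P>2.33$, so $b^2c^2<2$.\qed

\smallskip
In particular $\lambda\ge1$ for every pair of horoballs. Also $c^2<2$, so there is an acute Euclidean triangle with sides $(\ell_1,\ell_2,\ell_3)=(1,b,c)$. Let $\psi_k$ be its angle opposite $\ell_k$, let $D=\ell_k/\sin\psi_k$ be its circumdiameter, and put $S=1+b^2+c^2$.

Define the \emph{height} of a point with respect to a horoball to be $e^{-d}$, where $d$ is its signed distance from the horoball. For $B=\{t\ge1\}$ this is the coordinate $t$. Suppose a point has the same height $h$ with respect to $B$ and $B'$, and let $u$ and $u'$ be the unit tangent vectors there which point to their centres. Reflection in the equidistant hemisphere exchanges $u$ and $u'$, so
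\begin{equation}
|u-u'|=2h\,\lambda(B,B').
\label{eq:chord}
\end{equation}

\begin{lemma}
If a point has the same height $h$ with respect to three of the horoballs then $h\le1/D$. If it has the same height $h$ with respect to four of them then $h^2\le2/S$. Equality in the second bound requires that the four belong to different cusps and that each pair realizes the corresponding $\lambda_{ij}$.
\label{lem:height}
\end{lemma}

\noindent\emph{Proof:} For unit vectors $u_p$ and positive weights $w_p$ with sum $1$,
\begin{equation}
\sum_{p<q}w_pw_q|u_p-u_q|^2=1-\Bigl|\sum_p w_pu_p\Bigr|^2\le1 .
\label{eq:weights}
\end{equation}
Suppose the three values of $\lambda$ are at least the sides $s_{pq}$ of an acute triangle with circumdiameter $D'$. Take the weights to be the barycentric coordinates of its circumcentre, so that $\sum w_pw_qs_{pq}^2=(D'/2)^2$. Then (\ref{eq:chord}) and (\ref{eq:weights}) give $h\le1/D'$.

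If the three cusps are different we use the triangle $(1,b,c)$. Otherwise Lemma \ref{lem:self} allows us to use the acute triangle $(1,1,bc)$. Its angle opposite a side of length $1$ has cosine
\[
\frac{bc}2\ge\frac{b^2+c^2-1}{2bc}=\cos\psi_1,
\]
so $D'\ge D$. This proves the first bound.

For four horoballs, equal weights give $h^2\sum\lambda^2\le4$, the sum being over the six pairs. If all four cusps occur then $\sum\lambda^2\ge2S$. If the cusps are $i,i,j,k$ with $i,j,k$ distinct, then
\[
\sum\lambda^2\ge\lambda_{ii}^2+2\lambda_{ij}^2+2\lambda_{ik}^2+\lambda_{jk}^2>2S,
\]
because $\lambda_{ii}>c\ge\lambda_{jk}$. If at most two cusps occur, then at least two of the pairs lie within a single cusp, and $\sum\lambda^2>2b^2c^2+4\ge2S$. The lemma follows.\qed

\smallskip
Put $\kappa=\cos\psi_1\cos\psi_2\cos\psi_3$, so that $0<\kappa\le1/8$. Since the $\psi_k$ add up to $\pi$, we have the standard identities
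\[
\sum_k\sin^2\psi_k=2+2\kappa,\qquad\sum_{j<k}\tan\psi_j\tan\psi_k=\frac{1+\kappa}{\kappa}.
\]
Define $\phi_k\in(0,\psi_k)$ by $\tan\phi_k=\sqrt{\kappa/(1+\kappa)}\,\tan\psi_k$. The first identity gives
\begin{equation}
\cos^2\psi_k\sec^2\phi_k=1-\frac{\sin^2\psi_k}{1+\kappa}=1-\frac{2\ell_k^2}{S}.
\label{eq:q}
\end{equation}
The second gives $\sum_{j<k}\tan\phi_j\tan\phi_k=1$. Together with $\kappa\le1/8$ this shows that
\begin{equation}
\phi_1+\phi_2+\phi_3=\frac\pi2,\qquad\tan\phi_k\le\frac13\tan\psi_k .
\label{eq:phi}
\end{equation}

For $0<\phi<\psi<\pi/2$ define
\[
V(\psi,\phi)=\pi\int_0^1f(\psi,s\phi)\,ds,
\]
where
\begin{align*}
f(\psi,\theta)&=-\log(1-\cos^2\psi\sec^2\theta)\\
&=-\log\sin(\psi+\theta)-\log\sin(\psi-\theta)+2\log\cos\theta .
\end{align*}
In terms of the Lobachevsky function $\Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt$, this is
\[
V(\psi,\phi)=\frac\pi\phi\Bigl(\Lambda(\psi+\phi)-\Lambda(\psi-\phi)+2\Lambda\bigl(\tfrac\pi2-\phi\bigr)\Bigr).
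\]
As $\Lambda(\pi/2)=0$, $\Lambda(\pi/3)=v_3/3$ and $\Lambda(\pi/6)=v_3/2$, we have $V(\pi/3,\pi/6)=v_3$.

We now use the Voronoi decomposition of $\BH^3$, in which the cell of a horoball consists of the points where its height function is the largest. The faces are compact convex polygons. Coning each face to the centres of its two horoballs tiles $\BH^3$ by double cones. These are permuted freely by $\Gamma$, since $\Gamma$ is torsion-free. The next estimate follows the method of Rogers and B\"or\"oczky (\cite{rog}, \cite{bor}), applied to one face at a time.

\begin{lemma}
If $i\ne j$ and $B,B'$ realize $\lambda_{ij}=\ell_k$, then their Voronoi cells share a face, and its double cone has volume at least $V(\psi_k,\phi_k)$.
\label{lem:face}
\end{lemma}

\noindent\emph{Proof:} We drop the subscript $k$ and take $B=\{t\ge1\}$. At the top of the equidistant hemisphere we have $h=1/\ell$ and $u'=-u$. Suppose that a third horoball $B''$ had height at least $h$ there. Shrink it until its height is exactly $h$; this can only increase its values of $\lambda$. Since $|u-u''|^2+|u'-u''|^2=4$, equation (\ref{eq:chord}) gives
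\[
2\le\lambda(B,B'')^2+\lambda(B',B'')^2=\ell^2<2,
\]
which is absurd. So the top of the hemisphere is an interior point of a face.

Project this face vertically and dilate by $\ell$. We obtain a convex polygon $Q$ in the unit disc, containing the centre. A point at radius $\rho$ corresponds to height $\sqrt{1-\rho^2}/\ell$. If $\rho(\theta)$ describes $\partial Q$ in polar coordinates, the volume of the double cone is therefore
\begin{equation}
\int_Q\frac{dA}{1-\rho^2}=-\frac12\int_0^{2\pi}\log\bigl(1-\rho(\theta)^2\bigr)\,d\theta .
\label{eq:cone}
\end{equation}
By Lemma \ref{lem:height} and (\ref{eq:q}), the line through each side of $Q$ is at distance at least $\cos\psi$ from the centre, and each vertex is at distance at least $q=\cos\psi\sec\phi$.

Divide each side at the foot of the perpendicular from the centre, if the foot is interior to that side. Consider one of the resulting segments. Say it subtends the angle $\omega$, and parametrize it proportionally to angle by $s\in[0,1]$, starting from the end nearer the centre. We claim that
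\begin{equation}
\rho\ge\cos\psi\sec(s\phi).
\label{eq:rogers}
\end{equation}
On an undivided side $\rho\ge q$ throughout, and the claim is clear. Otherwise $\rho=p\sec(s\omega)$, where $p\ge\cos\psi$ and $p\sec\omega\ge q$. If $\omega\ge\phi$ the claim is again clear. If $\omega<\phi$ then, since $\cos x/\cos(sx)$ is non-increasing on $[0,\pi/2)$,
\[
\rho\ge q\,\frac{\cos\omega}{\cos(s\omega)}\ge q\,\frac{\cos\phi}{\cos(s\phi)}=\cos\psi\sec(s\phi).
\]
By (\ref{eq:rogers}) the segment contributes at least $\frac{\omega}{2\pi}V(\psi,\phi)$ to (\ref{eq:cone}), and the angles $\omega$ add up to $2\pi$.\qed

\smallskip
The six pairs of cusps give six inequivalent faces, so
\begin{equation}
\Vol(N)\ge2\sum_{k=1}^3V(\psi_k,\phi_k).
\label{eq:total}
\end{equation}
Differentiating $V$, we find that its tangent plane at $(\pi/3,\pi/6)$ is
\[
L(\psi,\phi)=v_3-\alpha\bigl(\psi-\tfrac\pi3\bigr)+\beta\bigl(\phi-\tfrac\pi6\bigr),
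\]
where $\alpha=6\log2=4.1588\ldots$ and $\beta=6\log\frac32-6v_3/\pi=0.494\ldots\ $.

\begin{lemma}
If $\tan\phi\le\frac13\tan\psi$ then $V(\psi,\phi)\ge L(\psi,\phi)$, with equality only at $(\pi/3,\pi/6)$.
\label{lem:tangent}
\end{lemma}

\noindent\emph{Proof:} Put $E_\pm=\csc^2(\psi\pm\theta)$. Then
\[
f_{\psi\psi}=E_++E_-,\qquad f_{\psi\theta}=E_+-E_-,\qquad f_{\theta\theta}=E_++E_--2\sec^2\theta ,
\]
so the Hessian determinant of $f$ is
\[
4E_+E_--2(E_++E_-)\sec^2\theta=2E_+E_-\sec^2\theta\,\cos2\theta\,(1+\cos2\psi).
\]
This is positive for $\theta<\pi/4$. Hence $V$ is strictly convex on the part of its domain where $\phi\le\pi/4$, which proves the lemma there.

If $\phi>\pi/4$ then $\psi>\arctan3$. We have $V(\psi,\phi)\ge-2\pi\log\sin\psi$ and $\beta>0$, so it is enough to show that
\[
-2\pi\log\sin\psi>L\bigl(\psi,\arctan(\tfrac13\tan\psi)\bigr)\qquad\text{for }\psi\ge\arctan3 .
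\]
At $\psi=\arctan3=1.2490\ldots$ the left side is $\pi\log\frac{10}9>0.33$, and the right side is less than $0.31$. From there on the left side has derivative $-2\pi\cot\psi>-2.1$, and the right side has derivative at most $-\alpha+3\beta<-2.6$.\qed

\smallskip
We can now prove Theorem \ref{thrm:four}. By (\ref{eq:phi}) we have $\sum_kL(\psi_k,\phi_k)=3v_3$, so (\ref{eq:total}) and Lemma \ref{lem:tangent} give $\Vol(N)\ge6v_3$. By our standing assumption, equality holds at every step. Thus $b=c=1$, and the six faces are the only ones modulo $\Gamma$. Equality in (\ref{eq:rogers}) makes each of them a regular hexagon, with $h^2=2/S$ at its vertices.

By the last part of Lemma \ref{lem:height}, exactly four cells meet at each Voronoi vertex. Their horoballs are mutually tangent and belong to different cusps. The dual decomposition of $N$ (\cite{ep}) therefore consists of regular ideal tetrahedra with one vertex in each cusp. It has one edge, of valence six, for each pair of cusps, and so it has six tetrahedra.

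The gluings along the faces opposite the $k$th cusp define a perfect matching of these tetrahedra. Any two of the four matchings form a single 6-cycle, since only one edge joins the other two cusps. So they are disjoint, and the three unused pairs form a fifth matching. The partition of the complete graph on six vertices into five perfect matchings is unique up to isomorphism, so we may take it to be $F_0,\ldots,F_4$. Using the symmetry $x\mapsto x+1$ we may assume that $F_0$ is the unused one. After renumbering the cusps we get $N=N_4$.\qed

\section{Confirming minimality for three cusps}

In this section we identify a cusped manifold with its compact core. We begin by recalling what we need from \cite{agol}.

Let $M$ be orientable and hyperbolic, and let $X\subset M$ be a two-sided essential surface. The manifold obtained by cutting $M$ along $X$ is divided by its characteristic annuli into $I$-bundles of negative Euler characteristic (the \emph{window}), solid tori, copies of $T^2\times I$, and acylindrical pieces. We call the union $G$ of the acylindrical pieces the \emph{guts}. Each of its components has negative Euler characteristic.

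A \emph{compressing annulus} is an embedded $\pi_1$-injective annulus with interior disjoint from $X$ which joins a non-peripheral curve of $X$ to $\partial M$. Surgery along it is called an \emph{annular compression}. This produces an essential surface with the same Euler characteristic and two more boundary curves. We use the following facts.
\begin{enumerate}
\item[(A)] After an annular compression, the new annulus of $\partial M$ does not lie in the window (\cite[Lemma 3.3]{agol}).
\item[(B)] A solid torus or $T^2\times I$ piece which meets $\partial M$ does so in a single primitive annulus or in a torus, and it contains a compressing annulus (\cite[Lemma 3.2 and the proof of Theorem 3.4]{agol}).
\item[(C)] $\Vol(M)\ge-v_8\,\chi(G)$. If equality holds then, after complementary $I$-bundles are collapsed, $X$ is isotopic to a totally geodesic surface with complement $G$ (\cite{ast}, \cite{cfw}, \cite{miy}; see the proof of \cite[Theorem 3.5]{agol}).
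\item[(D)] A hyperbolic manifold $Y$ with geodesic boundary and $\Vol(Y)=-v_8\,\chi(Y)$ is obtained from regular ideal octahedra by pairing alternate faces. The remaining faces form the boundary (\cite[Theorem 4.2]{miy}).
\end{enumerate}

Applied directly to an orientation double cover, (C) loses a factor of two. We recover it by making the guts invariant.

\begin{proposition}
If $N$ is non-orientable and its orientation double cover $M$ has at least three cusps, then $\Vol(N)\ge v_8$.
\label{prop:guts}
\end{proposition}

\noindent\emph{Proof:} Let $\tau$ be the covering involution. We first find a non-zero class $z\in H^1(M;\BZ)$ with $\tau^*z=\pm z$ which vanishes over some cusp $C$ of $N$.

Suppose $N$ has a Klein bottle cusp $C$. Since $b_1(M)\ge3$, one eigenspace of $\tau^*$ on $H^1(M;\BQ)$ has dimension at least two. On the torus covering $C$ both eigenspaces have dimension one, so $z$ exists. Otherwise $N$ has at least two torus cusps. As in section 2 these are independent in $H_2(N;\BQ)$, so $b_1(N)\ge3$ and some non-zero class on $N$ vanishes on a cusp $C$. We let $z$ be its pullback.

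The group $\pi_1(N)/\ker z$ is infinite and virtually cyclic, so it acts on a simplicial line without inversions and without a global fixed point. The image of $\pi_1(C)$ is finite and fixes a vertex. The usual construction by transversality and the loop theorem, which does not require orientability (\cite[Chapter 6]{hem}), gives a non-empty two-sided essential surface in $N$ disjoint from $C$. Its preimage $X\subset M$ has two properties:
\begin{enumerate}
\item $X$ is $\tau$-invariant and has a $\tau$-invariant transverse orientation;
\item some component of $\partial M\setminus\partial X$ does not lie in the window.
\end{enumerate}

Let $X$ be any essential surface with these properties. We may take the characteristic annuli to be $\tau$-invariant, and likewise the Seifert fibrations of the solid torus and $T^2\times I$ pieces, with fibres parallel to these annuli. This follows from \cite[Theorems 8.6 and 2.2]{ms}, applied to the double of the cut manifold along $X$ and the group generated by $\tau$ and the doubling involution.

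Suppose the guts are empty. By (2) and (B) there is a solid torus or $T^2\times I$ piece $W$ meeting $\partial M$, and a component of $W\cap X$ whose core is non-peripheral in $X$. Any vertical annulus $A$ in $W$ from this component to $\partial M$ is a compressing annulus. We can choose $A$ so that $\tau A$ is equal to $A$ or disjoint from it in the cut manifold. This is automatic if $\tau W\ne W$. If $\tau W=W$, the base of $W$ is a disc or an annulus, and the induced involution preserves the side corresponding to $\partial M$. It is therefore conjugate to the identity, a reflection, or a half-turn of the annulus. In each case the required arc can be chosen invariant or disjoint from its image.

By (1), $A$ and $\tau A$ arrive on the same side of $X$, so they are also equal or disjoint in $M$. Perform surgery along an invariant neighbourhood of $A\cup\tau A$. If $A\ne\tau A$ and their curves on $X$ are parallel, then the annuli are parallel, since $M$ contains no essential annulus. In that case we discard the annular component which results, and what remains is isotopic to the compression along $A$ alone.

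In every case the new surface satisfies (1), and up to isotopy it comes from $X$ by one or two annular compressions. By (A) it also satisfies (2). It has more boundary curves than $X$ and the same Euler characteristic. An essential surface has at most $3|\chi|$ boundary curves, so the process stops, at a surface with non-empty guts $G$.

Now $\tau$ acts freely on $G$, so $\chi(G)$ is even and hence at most $-2$. By (C), $\Vol(M)\ge2v_8$.\qed

\smallskip
A torus cusp lifts to two cusps of $M$. So Propositions \ref{prop:one} and \ref{prop:guts} prove the bounds in Theorem \ref{thrm:torus}. Its last sentence follows because m003 and m004, of volume $2v_3$, are the only orientable cusped manifolds of least volume (\cite{cm}).\qed

\smallskip
It remains to prove Theorem \ref{thrm:three}. Let $N$ have three cusps. If $N$ is orientable, then a long Dehn filling on one cusp has strictly smaller volume, and has volume at least $v_8$ by \cite{agol}. So $\Vol(N)>v_8$. If $N$ is non-orientable then $\Vol(N)\ge v_8$ by Proposition \ref{prop:guts}.

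Suppose that $\Vol(N)=v_8$. The totally geodesic surface given by (C) is determined by $X$, so it is $\tau$-invariant and descends to a surface $\Sigma\subset N$. Let $Y$ be $N$ cut along $\Sigma$. Then $\chi(Y)=\chi(\Sigma)=-1$, and by (D) $Y$ is made from a single octahedron. Every cusp of $Y$ meets the geodesic boundary, so $\Sigma$ has at least three punctures. Hence $\Sigma$ is a thrice-punctured sphere.

View the octahedron as a tetrahedron $1234$ whose vertices have been truncated until its edges shrink to ideal points. The cusps of $Y$ correspond to classes of edges, so there are at least three such classes. The components of the geodesic boundary correspond to classes of vertices. We may assume that face $123$ is paired with $124$, and $134$ with $234$.

Each pairing joins the edges $13,14,23,24$ in two pairs. The first gives $\{13,14\},\{23,24\}$ or $\{13,24\},\{14,23\}$, and the second gives $\{13,23\},\{14,24\}$ or $\{13,24\},\{14,23\}$. A pairing which does not preserve the edge common to its two faces also joins that edge to one of these pairs. Up to symmetry, this leaves two cases.

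\begin{itemize}
\item The edge $12$ is not preserved. To have three classes, $34$ must be preserved and both pairings must give $\{13,24\},\{14,23\}$. After possibly exchanging $1$ and $2$, the pairings are $123\mapsto241$ and $134\mapsto243$. On oriented edges these give
\[
21\sim13\sim24\sim12,\qquad14\sim23\sim41,\qquad34\sim43 .
\]
Each class is identified with its own reverse, so the geodesic boundary of $Y$ has just three punctures. But it double covers $\Sigma$, and a double cover of a thrice-punctured sphere has four or six punctures. So this case does not occur.

\item Both $12$ and $34$ are preserved. The vertex classes are $\{1,2\}$ and $\{3,4\}$. The corresponding boundary components have Euler characteristic $-1$ and so admit no free involution; hence they are glued to each other in $N$. Each of the cusps $12$ and $34$ meets only one of these components, so each is joined in $N$ to some other cusp of $Y$. There are at most four edge classes, and $N$ has three cusps. So the classes are $\{12\}$, $\{34\}$, $\{13,24\}$ and $\{14,23\}$, and only the first two are joined.
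\end{itemize}

In the second case each boundary component consists of two ideal triangles with vertices at three different punctures. It is thus a thrice-punctured sphere with its standard triangulation, which any isometry preserves. Hence $N$ is obtained from the octahedron by pairing even faces with even faces and odd faces with odd faces, and its cusps are the three pairs of opposite vertices.

Every face has one vertex in each cusp, so the gluing maps are determined by the pairing of the faces. A pairing of the four even faces changes two fixed coordinates of the sign vector, and so does a pairing of the four odd faces. If both changed the same two coordinates, the edges would have valence two. So they change different pairs of coordinates, and after permuting the coordinates we have $N=N_3$. This completes the proof of Theorem \ref{thrm:three}.\qed

\end{document}
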